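\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Zd}{\mathbb Z^{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\topic}[1]{\medskip\noindent{\it #1}\par\nopagebreak\medskip}

\title{\bf The phase boundary of the random field Ginzburg--Landau
model at weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate rigorously the ferromagnetic transition of the zero temperature
random field Ginzburg--Landau model on the lattice, at weak disorder, in
dimensions $D=3,4,5$. In three dimensions the transition takes place at a
negative value of the mass parameter $\tau$, of order exactly $(gh_0^2)^{2/3}$.
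At $\tau=0$ the correlation length is of order $(gh_0^2)^{-1/3}$, as Dotsenko
and M\'ezard predicted from replica instantons. In four and five dimensions we
obtain the phase boundary with its exact leading constant. The error is at most
of the predicted order $(gh_0^2)^{2/(6-D)}$, up to an arbitrarily small loss in
the exponent for $D=5$.
\end{abstract}

\section{Introduction}

The low temperature phase of the random field Ising model is by now well
understood. The prediction of Imry and Ma \cite{IM}, that a weak random field
preserves long range order for $D\ge3$, was proved in \cite{Imb,BK} and, much
more simply, by Ding and Zhuang \cite{DZ}. Ding, Liu and Xia \cite{DLX} extended
it to every fixed temperature below the pure critical point, without a rate for
the admissible field. For soft spins, K\"ulske \cite{Ku} proved order when the
wells are deep and weakly coupled. The neighbourhood of the pure critical point
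is harder, because there the field competes with an order which is itself weak.
Sharp results are available in two dimensions \cite{DHX}, but in that case the
disordered system has no transition.

Dotsenko and M\'ezard \cite{DM} studied this neighbourhood in the
Ginzburg--Landau model at the tree level, that is, without thermal fluctuations.
By summing saddle points which break the replica symmetry in a vector sector,
they found for $D<6$ a disorder dominated interval of width
$(gh_0^2)^{2/(6-D)}$, with a characteristic length $(gh_0^2)^{-1/(6-D)}$. Their
computation is heuristic and does not reach the ferromagnetic transition. Dotsenko
\cite{Dot} later argued that for $D=3$ the transition occurs at a negative $\tau$
of the same order.

The aim of this paper is to find the phase boundary of that model, with proofs.
To our knowledge it had not been determined rigorously even in order of
magnitude. The main difficulty is that on both sides of it the Hamiltonian is not
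convex, so that metastable states are present. We do not use replicas. On the
paramagnetic side we adapt to ground states the multiscale analysis of Anderson
localization \cite{FS,vDK}, with a nonlinear version of Wegner's estimate
\cite{We}. On the ferromagnetic side we carry out the argument of \cite{DZ} at
the scale of the correlation length, uniformly in the lattice spacing.

Sect.~2 states the result and prepares the local estimates. Sects.~3 and 4 treat
the two phases, and Sect.~5 lists what remains open. A Gaussian computation
needed for $D=5$ is given in the appendix.

\section{The random field model in $D$ dimensions}

\subsection{The Hamiltonian and the result}

We consider real spins on $\Zd$, $D=3,4,5$, with the Hamiltonian
\begin{equation}\label{H}
H=\sum_x\Big[\tfrac12|\nabla\phi|^2+\tfrac12\tau\phi^2+\tfrac14g\phi^4-h\phi\Big].
\end{equation}
Here $g>0$, $\nabla$ is the forward difference, and the $h(x)$ are independent
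centred Gaussians of variance $h_0^2$. We put $\eps=gh_0^2$, and we measure
distances in the sup norm.

A {\it ground state} is a configuration of at most polynomial growth whose energy
cannot be lowered by changing finitely many spins. The spontaneous magnetization
is $M=\E\sup_\phi\phi(0)$, the supremum being over ground states. When the ground
state is unique, $M=0$ by symmetry. Its linear response and its correlation
length are then defined by
\begin{equation}\label{Rc}
\cG=(-\Delta+\tau+3g\phi^2)^{-1},\qquad
R_c^{-1}=-\limsup_{|x|\to\infty}\frac{\ln\cG(0,x)}{|x|},
\end{equation}
where $\cG$ is the increasing limit of the Dirichlet Green functions of cubes.

A familiar heuristic argument tells us what to expect. At the scale $\ell$ the
dimensionless strength of the disorder is $\eps\ell^{6-D}$. The shorter scales
shift $\tau$ by the one loop term $3g\,\E\phi^2$. This suggests a transition
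within a distance $\tau_1$ of a point $\tau_*$, where
\begin{equation}\label{table}
\begin{array}{lll}
D=3:\quad&\tau_*=0,&\tau_1=\eps^{2/3};\\[3pt]
D=4:&\tau_*=-\dfrac{3}{16\pi^2}\,\eps\ln\dfrac1\eps,\qquad&\tau_1=\eps;\\[8pt]
D=5:&\tau_*=-3I_5\,\eps,&\tau_1=\eps^{2-\delta}.
\end{array}
\end{equation}
Here $I_5=\int_{[-\pi,\pi]^5}\frac{d^5p}{(2\pi)^5}[\sum_i2(1-\cos p_i)]^{-2}$,
and $\delta\in(0,1)$ is an arbitrary fixed margin.

\medskip\noindent{\bf Theorem.} {\it There are positive constants $A,c,C,\eps_0$,
depending only on $D$ and $\delta$, such that the following holds for
$0<\eps\le\eps_0$ and $|\tau|\le1$.

{\rm(i)} Suppose that $\tau\ge\tau_*+A\tau_1$, or that $D=3$ and
$\tau\ge-c\tau_1$. Then almost surely the ground state is unique, and
\[
c\le R_c\,\max(\tau-\tau_*,\tau_1)^{1/2}\le C .
\]

{\rm(ii)} Suppose that $\tau\le\tau_*-A\tau_1$. Then
$M\ge c\sqrt{(\tau_*-\tau)/g}$, and almost surely the ground state is not unique.

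{\rm(iii)} If $D=3$ and $|\tau|\le c\tau_1$, then
$c\,\eps^{2/3}\le g\,\E\phi(0)^2\le C\eps^{2/3}$.}

\medskip
In particular, for $D=3$ every $\tau_c\in(-1,1)$ at which the magnetization
appears or disappears satisfies
\begin{equation}
-A\,(gh_0^2)^{2/3}\le\tau_c\le-c\,(gh_0^2)^{2/3}.
\end{equation}

\subsection{Removing the short scales}

Let $\ell\ge16$ be a power of two and let $a=1/\ell$. We work on $a\Zd$, with
$\int=a^D\sum$ and with difference quotients. Put
\[
\Phi(x)=\ell\sqrt g\,\phi(\ell x),\qquad
\xi(x)=\ell^{D/2}h(\ell x)/h_0,\qquad \lambda^2=\eps\ell^{6-D}.
\]
Then $\xi$ is a lattice white noise and, up to a positive factor,
\begin{equation}\label{Hs}
H=\int\Big[\tfrac12|\nabla\Phi|^2+\tfrac12\ell^2\tau\Phi^2+\tfrac14\Phi^4
-\lambda\xi\Phi\Big].
\end{equation}

We subtract from $\Phi$ an explicit rough part, as is done in stochastic
quantization \cite{DPD,GH}. The Green function of $-\Delta$ on $\Zd$ is
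$c_D|x|_2^{2-D}+O(|x|^{-D})$, with $c_4=1/4\pi^2$ \cite{LL}. Let $K$ be its
version on $a\Zd$, multiplied by a fixed smooth even cutoff with values in
$[0,1]$, equal to $1$ near the origin and supported in $|x|\le1/4$. With
$\langle x\rangle=|x|+a$ we have
\[
0\le K\le C\langle x\rangle^{2-D},\qquad -\Delta K=\delta_0-S,\qquad |S|\le C .
\]
The Gaussian field $Z=\lambda K*\xi$ has covariance $\lambda^2\cC$, where
$\cC=K*K$. We write $\Sigma=\lambda^2\cC(0)$, $\wick{Z^2}=Z^2-\Sigma$ and
$\wick{Z^3}=Z^3-3\Sigma Z$, and we define
\[
\Psi=Z\quad(D=3,4),\qquad\Psi=Z-K*\wick{Z^3}\quad(D=5).
\]
From now on $v$ stands for $\Phi-\Psi$. Up to a term independent of $v$,
\begin{equation}\label{Hv}
H=\int\Big[\tfrac12|\nabla v|^2+\tfrac12rv^2+\tfrac14v^4\Big]+\sum_jP_j(v),
\qquad P_j(v)=\int_{B_j}\Big[\Psi v^3+\tfrac32Wv^2+Xv\Big].
\end{equation}
Here the $B_j=j+[0,1)^D$, $j\in\Zd$, are called {\it blocks}, and
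\[
r=\ell^2\tau+3\Sigma,\qquad W=\Psi^2-\Sigma,\qquad
X=-\Delta\Psi+(r-3\Sigma)\Psi+\Psi^3-\lambda\xi .
\]
The values of $\Psi,W,X$ at a point depend only on $\xi$ within distance $3/4$.
As functions of $\xi$, $\Psi$ and $X$ are odd and $W$ is even. We denote by
$Q(j,L)$ the union of the blocks $B_k$ with $|k-j|\le L$, and $Q(L)=Q(0,L)$.

For $D=3,4,5$ the value of $\cC(0)=\int K^2$ is respectively $O(1)$,
$\frac1{8\pi^2}\ln\ell+O(1)$ and $I_5\ell+O(1)$. In all three cases
\begin{equation}\label{r}
r=\ell^2(\tau-\tau_*)+O\big(\lambda^2(1+|\ln\lambda|)\big).
\end{equation}
We shall always assume
\begin{equation}\label{stand}
\lambda\le1,\qquad|r|\le r_0,\qquad\lambda\le\ell^{-\delta/4}\ \text{ if }D=5 .
\end{equation}
Constants $c,C$ may depend on $D,\delta,r_0$, but not on $\ell$ or $\lambda$.

\topic{Choice of the scale}

When $t=|\tau-\tau_*|\ge A\tau_1$ we take the smallest allowed $\ell$ such that
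$\ell^2t\ge1$. Then $1\le\ell^2t\le512$ and $\lambda\le CA^{-1/4}$. For $D=5$ we
also have $\lambda\ell^{\delta/4}\le CA^{-1/4}$, because
$(2-\delta)(1+\delta/2)\le2$. So for large $A$ the coupling $\lambda$ is as small
as we wish, (\ref{stand}) holds with $r_0=513$, $|r|\ge1/2$, and $r$ has the sign
of $\tau-\tau_*$. The remaining interval for $D=3$ is treated in Sect.~3.4.

\subsection{Local estimates}

On a block $B_j$, let $\Pi_s$ be the averaging over dyadic cubes of side
$s\in[a,1]$, and put $[f]_\kappa=\max_s s^\kappa\|\Pi_sf\|_\infty$. We measure
the disorder in the block by
\[
N_j=[\Psi]_\kappa+[W]_{2\kappa}+[X]_{2\kappa},
\]
with $\kappa=\frac14$ for $D=3,4$ and $\kappa=\frac12-\frac\delta{32}$ for $D=5$.
For every $p<\infty$,
\begin{equation}\label{mom}
(\E N_j^p)^{1/p}\le C_p\lambda^{1/2}.
\end{equation}
Indeed, for $D=3,4$ we have $X=rZ+\wick{Z^3}-\lambda S*\xi$ and
$\cC\le C\langle x\rangle^{-1/10}$. The averages of $\Psi,W,X$ over a cube of
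side $s$ therefore have second moment at most $C\lambda^2s^{-3/10}$. All $L^p$
norms are equivalent on Gaussian polynomials of bounded degree \cite{Ja}. Summing
over cubes gives $\E N_j^p\le C_p\lambda^p\sum_ss^{p/10-D}$, which proves
(\ref{mom}) for large $p$ and hence for all $p$. The case $D=5$ is in the
appendix.

\topic{Integrals of the rough fields}

Let $0<\kappa'<\gamma$. Suppose that on a block $\|u\|_1\le A_0$ and
$\|u-\Pi_su\|_1\le A_1s^\gamma$ for all $s$, with $A_0\le CA_1$. Then
\begin{equation}\label{dual}
\Big|\int_{B_j}fu\Big|\le C[f]_{\kappa'}A_0^{1-\kappa'/\gamma}A_1^{\kappa'/\gamma}.
\end{equation}
To see this, write the integral as
$\int(\Pi_1f)u+\sum_{s<1}\int(\Pi_sf-\Pi_{2s}f)(u-\Pi_{2s}u)$ and bound the term
$s$ by $C[f]_{\kappa'}s^{-\kappa'}\min(A_0,A_1s^\gamma)$.

Define $e_j=e_j(v)=1+\int_{B_j}(|\nabla v|^2+v^4)$. Let
$|\chi|+|\nabla\chi|\le C$. For $u=\chi v^k$, $0\le k\le3$, the H\"older and
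Poincar\'e inequalities allow $\gamma=1$, $A_0=Ce_j^{k/4}$ and
$A_1=Ce_j^{(k+1)/4}$. Hence, for $k_1\le3$, $k_2\le2$ and $k_3\le1$,
\begin{equation}\label{form}
\Big|\int_{B_j}\chi\Psi v^{k_1}\Big|+\Big|\int_{B_j}\chi Wv^{k_2}\Big|
+\Big|\int_{B_j}\chi Xv^{k_3}\Big|\le CN_je_j^{7/8}.
\end{equation}

We also need a multilinear version. Let $\|u\|_{H^1}^2=\int(|\nabla u|^2+u^2)$.
Since $D\le5$, the Sobolev inequality $\|u\|_{10/3}\le C\|u\|_{H^1}$ holds on a
block. Interpolation with $L^2$ gives
\[
\|u\|_{5/2}\le C\|u\|_2^{1/2}\|u\|_{H^1}^{1/2},\qquad
\|u-\Pi_su\|_{5/2}\le Cs^{1/2}\|u\|_{H^1}.
\]
Compare $u_1u_2u_3$ with $\prod_i\Pi_su_i$, using the H\"older exponents
$\frac{10}3,\frac{10}3,\frac52$. This shows that (\ref{dual}) applies to
$u_1u_2u_3$ with $\gamma=\frac12$, $A_1=C\prod_i\|u_i\|_{H^1}$ and
$A_0=A_1(\|u_3\|_2/\|u_3\|_{H^1})^{1/2}$. It applies to $u_2u_3$ with $\gamma=1$.
With $\theta=\frac12-\kappa>0$ we obtain
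\begin{equation}\label{tri}
\begin{aligned}
\Big|\int_{B_j}\Psi u_1u_2u_3\Big|&\le CN_j\|u_1\|_{H^1}\|u_2\|_{H^1}
\|u_3\|_{H^1}^{1-\theta}\|u_3\|_2^\theta,\\
\Big|\int_{B_j}Wu_2u_3\Big|&\le CN_j\|u_2\|_{H^1}
\|u_3\|_{H^1}^{1-\theta}\|u_3\|_2^\theta .
\end{aligned}
\end{equation}

\topic{The energy in one block}

For any $u$ and any finitely supported $\chi$, summation by parts gives
\begin{equation}\label{ims}
\int|\nabla(\chi u)|^2=-\int\chi^2u\,\Delta u+I_\chi(u),\qquad
I_\chi(u)=\sum_i\int(\nabla_i\chi)^2\,u(x)\,u(x+a{\bf e}_i).
\end{equation}
Suppose that $v$ solves in $Q(j,1)$ the saddle point equation
\[
-\Delta v+rv+v^3+3\Psi v^2+3Wv+X=0 .
\]
Multiply it by $\chi^2v$, where $\chi$ is a Lipschitz cutoff equal to $1$ near
$B_j$ and supported inside $Q(j,1)$. By (\ref{form}) and (\ref{ims}),
$e_j\le C\max_{|k-j|\le1}(1+N_k)e_k^{7/8}$. Young's inequality gives
\begin{equation}\label{rec}
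e_j\le\tfrac14\max_{|k-j|\le1}e_k+C\max_{|k-j|\le1}(1+N_k)^8 .
\end{equation}
If $v$ minimizes $H$ in a cube with a constant value $\omega$ outside,
$\omega^2\le r_0$, we multiply instead by $\chi^2(v-\omega)$. Then (\ref{rec})
holds for all $j$.

We now iterate (\ref{rec}). For these minimizers, and almost surely for all
ground states,
\begin{equation}\label{apriori}
e_j\le C(1+b_j),\qquad N_je_j\le Cb_j,\qquad
b_j:=\sum_k4^{-|k-j|}(N_k+N_k^9).
\end{equation}
By (\ref{mom}) the $b_j$ have bounded moments of all orders, and almost surely
they grow at most polynomially. The finite volume minimizers thus have limit
points, and these are ground states.

\section{The paramagnetic phase}

\subsection{Good cubes}

The difference of two solutions $\Phi_1,\Phi_2$ of the saddle point equation
solves
\begin{equation}\label{lin}
(-\Delta+V_{12})u=0,
\end{equation}
where
\begin{equation}\label{V}
\begin{aligned}
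V_{12}&=\ell^2\tau+\Phi_1^2+\Phi_1\Phi_2+\Phi_2^2\\
&=r+3W+3\Psi(v_1+v_2)+(v_1^2+v_1v_2+v_2^2).
\end{aligned}
\end{equation}
The last bracket is nonnegative. Let
$\cQ_{12}(u)=\int(|\nabla u|^2+V_{12}u^2)$. If (\ref{lin}) holds on the support
of $\chi$, then (\ref{ims}) reads
\begin{equation}\label{ims2}
\cQ_{12}(\chi u)=I_\chi(u).
\end{equation}
We write $|u|_j$ for the norm in $L^2(B_j)$. We denote by $\chi_n$ a Lipschitz
cutoff with values in $[0,1]$, equal to $1$ on $Q(n-1)$ and to $0$ outside
$Q(n)$, which varies only on bonds inside the layer of blocks $|j|=n$.

Call $\Phi$ {\it admissible} in $Q=Q(j,L)$ if no change inside $Q$ lowers its
energy, and $e_k\le2^{\sqrt L}$ on the blocks of $Q$. Call $Q$ {\it $m$-good} if,
for all admissible $\Phi_1,\Phi_2$ and every solution $u$ of (\ref{lin}) in $Q$,
\[
|u|_j\le e^{-mL}\max_{|k-j|\le L}|u|_k .
\]
This event depends only on $\xi$ in $Q(j,L+1)$. In Sects.~3.2 and 3.3 we prove
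the following.

\medskip\noindent{\bf Criterion.} {\it There is $L_*=L_*(D,\delta,r_0)$ with this
property. Suppose that for an integer $L_0\ge\max(L_*,1/\lambda)$ and some
$m_0\ge L_0^{-1/4}$, the cube $Q(L_0)$ is $m_0$-good with probability at least
$1-L_0^{-40}$. Let $L_{k+1}=\lfloor L_k^{3/2}\rfloor$. Then for each $k\ge1$,
with probability at least $1-L_k^{-40}$, the cube $Q(L_k)$ is $(m_0/2)$-good and
\begin{equation}\label{coer0}
\cQ_{12}(u)\ge L_k^{-C}\|u\|_2^2
\end{equation}
for all admissible pairs and all $u$ supported in $Q(L_k/2)$.}

\medskip
Let $L\ge1/\lambda$ be large. On a block we have
\begin{equation}\label{L4}
\|u\|_4\le L^C\|u\|_{H^1}.
\end{equation}
For $D\le4$ this is the Sobolev inequality. For $D=5$ it follows from
$\|u\|_4\le\ell^{1/4}\|u\|_{10/3}$ and (\ref{stand}). Suppose that $N_j$ and
$e_j(v_i)$, $i=0,1,2$, are at most $L^C$ on the blocks concerned. Then (\ref{V}),
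(\ref{tri}), (\ref{L4}) and Young's inequality give
\begin{align}
\cQ_{12}(u)&\ge\tfrac12\|u\|_{H^1}^2-L^C\|u\|_2^2,\label{gard}\\
|\cQ_{12}(u)-\cQ_{00}(u)|&\le
L^C\max_{i,j}\|\Phi_i-\Phi_0\|_{H^1(B_j)}\,\|u\|_{H^1}^2,\label{cont}
\end{align}
where $j$ runs over the blocks meeting the support of $u$. For a solution of
(\ref{lin}) in $Q(j,1)$, (\ref{ims2}) and (\ref{gard}) give
\begin{equation}\label{cacc}
\|u\|_{H^1(B_j)}\le L^C\max_{|k-j|\le1}|u|_k .
\end{equation}

\subsection{Metastable states}

A small change at the boundary can make the system jump to another minimum of
almost the same energy. We show that such minima are improbable.

Let $Q=Q(L)$. Let $\Phi_0$ minimize $H$ with $v=0$ outside $Q(L+3)$, and put
$F(w)=H(\Phi_0+w)-H(\Phi_0)$. We claim that with probability at least
$1-\frac12L^{-40}$,
\begin{equation}\label{weg}
\begin{gathered}
N_j\le L\ \text{ and }\ e_j(v_0)\le L^C\quad\text{for }|j|\le L+4,\\
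F(w)\ge L^{-C}\min(\|w\|_1^2,\|w\|_1)\quad\text{for all $w$ supported in }Q .
\end{gathered}
\end{equation}

The event $\mathcal N$ that $N_j\le L$ for all $|j|\le L+4$ has probability at
least $1-L^{-50}$, by (\ref{mom}). On $\mathcal N$, compare a minimizer of
$H-t\int_Q\Phi$, $|t|\le1$, with $v=0$. By (\ref{form}) it has $e_j\le L^C$, and
so $|\int_Q\Phi|\le L^C$.

Let $y$ be the average of $\lambda\xi$ over $Q$. We condition on the part of
$\xi$ orthogonal to $y$. The density of $y$ is then at most
$|Q|^{1/2}/\lambda\le L^C$. The boundary values of $\Phi_0$ do not depend on $y$.
Hence $f(y)=-\min H$, with $H$ in the form (\ref{Hs}), is convex, and its one
sided derivatives are values of $\int_Q\Phi$ at minimizers.

Let $\mathcal Y$ be the set of $y$ for which $\mathcal N$ holds. We have seen that
$|f'|\le L^C$ within distance $1$ of $\mathcal Y$. The positive measure $df'$
therefore has mass at most $2L^C$ there. By the Hardy--Littlewood maximal
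inequality, outside a subset of $\mathcal Y$ of length $CL^C/J$,
\[
f(y+t)-f(y)-tf'(y)\le\tfrac12Jt^2\qquad\text{for all }|t|\le1 .
\]
We take for $J$ a power of $L$ so large that the exceptional set has probability
at most $L^{-50}$. Since $H(\Phi_0+w)-t\int_Q(\Phi_0+w)\ge-f(y+t)$, we get
\[
F(w)\ge t\int w-\tfrac12Jt^2\qquad(|t|\le1).
\]
If $w$ has constant sign, optimizing in $t$ gives
$F(w)\ge\frac12\min(\|w\|_1^2/J,\|w\|_1)$. For general $w$ we have
$|\nabla w|^2\ge|\nabla w_+|^2+|\nabla w_-|^2$, and so
$F(w)\ge F(w_+)+F(-w_-)$. This proves (\ref{weg}).

\subsection{From one scale to the next}

Let $L=L_k$, $L'=L_{k+1}$ and $m\ge m_0/2$. Then $mL\ge\frac12L^{3/4}$, so
$e^{-mL}$ is smaller than any power of $L$. Suppose that a cube of size $L$ fails
to be $m$-good with probability at most $L^{-40}$. Cubes whose centres are more
than $2L+2$ apart are independent. The probability that two such cubes, centred
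in $Q(L')$, both fail is at most $CL'^{10}L^{-80}\le\frac12L'^{-40}$.

We assume that this does not happen, and that (\ref{weg}) holds at the scale
$L'$. The rest of the argument is deterministic. Call a radius $n\le L'-3L$
{\it regular} if all the cubes $Q(j,L)$ with $|j|=n$ are $m$-good. The radii
which are not regular lie in one interval of length $2L+2$.

\topic{All admissible states are close to $\Phi_0$}

Let $\Phi$ be admissible in $Q(L')$. Iterating (\ref{rec})
$\lceil\sqrt{L'}\rceil$ times gives $e_j\le L^C$ on $Q(L'-2L)$. So $\Phi$ and
$\Phi_0$ are admissible in each cube of size $L$ in this region.

Choose three consecutive regular radii $\rho-1,\rho,\rho+1$ in $[L'-6L,L'-3L]$.
On these layers $w=\Phi-\Phi_0$ satisfies $|w|_j\le L^Ce^{-mL}$. By (\ref{cacc})
and (\ref{L4}) the same bound holds in $L^4$ on the layer $\rho$.

Let $\chi=\chi_\rho$ and $q=\chi(1-\chi)$, and let $V$ be the potential (\ref{V})
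of the pair $\Phi,\Phi_0$. Since $H(\Phi-\chi w)\ge H(\Phi)$,
\begin{align*}
F(\chi w)&\le H(\Phi_0+\chi w)-H(\Phi_0)+H(\Phi-\chi w)-H(\Phi)\\
&=\int\Big[-\nabla(\chi w)\cdot\nabla((1-\chi)w)-qVw^2+\tfrac12q^2w^4\Big]\\
&=I_\chi(w)+\tfrac12\int q^2w^4\ \le\ L^Ce^{-mL}.
\end{align*}
In the last equality we multiplied (\ref{lin}) by $qw$ and used (\ref{ims}). Now
(\ref{weg}) gives $\|\chi w\|_1\le L^Ce^{-mL/2}$. Using
$\|w\|_2\le\|w\|_1^{1/3}\|w\|_4^{2/3}$ on each block, and then (\ref{cacc}), we
find
\begin{equation}\label{close}
\|\Phi-\Phi_0\|_{H^1(B_j)}\le L^Ce^{-mL/6}\qquad(|j|\le L'-7L).
\end{equation}

\topic{The linear equation}

The second order term of (\ref{weg}) gives $\cQ_{00}(u)\ge L^{-C}\|u\|_1^2$. On a
block, $\|u\|_2\le C\|u\|_1^{2/7}\|u\|_{H^1}^{5/7}$, so (\ref{gard}) gives
$\cQ_{00}(u)\ge\frac14\|u\|_{H^1}^2-L^C\|u\|_1^2$. Together these imply
$\cQ_{00}(u)\ge L^{-C}\|u\|_{H^1}^2$. By (\ref{cont}) and (\ref{close}), every
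admissible pair then satisfies
\begin{equation}\label{coer}
\cQ_{12}(u)\ge L^{-C}\|u\|_{H^1}^2\quad\text{for $u$ supported in }Q(L'-7L).
\end{equation}
This contains (\ref{coer0}).

Let $u$ solve (\ref{lin}) in $Q(L')$, and put $U(n)=\max_{|j|\le n}|u|_j$. Apply
(\ref{coer}) and (\ref{ims2}) to $\chi_nu$. For a regular $n\le L'-7L$ this gives
\[
U(n)\le L^C\max_{|j|=n}|u|_j\le L^Ce^{-mL}\,U(n+L).
\]
The function $U$ is nondecreasing, and at most four of the radii $L,2L,\dots$ are
not regular. So $Q(L')$ is $m'$-good, with
\[
m'=(1-12L/L')\,(m-CL^{-1}\ln L).
\]
If $L_*$ is large, the losses summed over all scales are less than $m_0/2$. This
proves the criterion.

\subsection{The first scale}

Suppose that $L^{-1/3}\le\mu\le1$, and that all admissible pairs in $Q(L)$ satisfy
\begin{equation}\label{gap}
\cQ_{12}(u)\ge\mu\|u\|_2^2\quad\text{for $u$ supported in }Q(L/2).
\end{equation}
Use (\ref{ims2}) with Agmon's weight
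$\chi=\chi_{\lfloor L/2\rfloor}e^{-c\sqrt\mu|x|}$. For small $c$,
\[
\mu\|\chi u\|_2^2\le I_\chi(u)\le\tfrac12\mu\|\chi u\|_2^2
+CL^De^{-c\sqrt\mu L/2}\max_{|j|\le L}|u|_j^2 .
\]
So for large $L$ the cube $Q(L)$ is $m_0$-good, with
$m_0=c'\sqrt\mu\ge L^{-1/4}$. It remains to verify (\ref{gap}) with probability
$1-L^{-40}$.

\topic{Above the critical interval}

Let $\tau\ge\tau_*+A\tau_1$, so that $r\ge\frac12$ and $\lambda$ is small. Take
$L=\lceil1/\lambda\rceil$. By (\ref{mom}), $N_j\le\lambda^{1/4}$ throughout
$Q(L)$ with the required probability. Then (\ref{rec}) gives $e_j\le C$ on
$Q(L/2)$ for admissible states. By (\ref{V}) and (\ref{tri}),
$\cQ_{12}(u)\ge(\frac12-C\lambda^{1/4})\|u\|_{H^1}^2$. Thus (\ref{gap}) holds
with $\mu=\frac14$.

\topic{The mass generated by the disorder in three dimensions}

Let $D=3$, with $A$ now fixed, and let $-\tau_1/L\le\tau\le A\tau_1$, where $L$ is
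a large constant. Choose $\ell$ so that $\frac13<\lambda\le1$. Then
$-1/L\le\ell^2\tau\le A$, and (\ref{stand}) holds with an $r_0$ independent of
$L$. In this regime there is no small coupling.

Let $\zeta_j$ be the translate to $B_j$ of a fixed smooth bump function. The
saddle point equation of (\ref{Hs}), multiplied by $\zeta_j$, gives
\begin{equation}\label{test}
\lambda\Big|\int\xi\zeta_j\Big|\le C\,|\Phi|_j\,\big(1+\|\Phi\|_{L^4(B_j)}^2\big).
\end{equation}
The $\int\xi\zeta_j$ are independent Gaussians with variance of order one. Also
$\Sigma\le C$, so $\|\Psi\|_{L^4(B_j)}$ has bounded moments.

Put $n=\lceil L^{1/50}\rceil$ and cover $Q(L/2)$ by disjoint cubes $T$ of $n^3$
blocks. With probability at least $1-L^{-40}$, both $N_j$ and
$\|\Psi\|_{L^4(B_j)}$ are at most $n$ throughout $Q(L)$, and each $T$ contains a
block $B_j$ with $|\int\xi\zeta_j|\ge1$. In that block an admissible $\Phi_1$ has
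$\|\Phi_1\|_4\le Cn^2$ by (\ref{rec}), and so $|\Phi_1|_j\ge cn^{-4}$ by
(\ref{test}). If $\bar u$ is the average of $u$ on $T$,
\[
cn^{-8}\bar u^2\le\int_{B_j}\Phi_1^2\bar u^2
\le2\int_T\Phi_1^2u^2+Cn^4\|u-\bar u\|_{L^4(T)}^2 .
\]
On $T$ we have $\|u-\bar u\|_4^2\le Cn^{1/2}\|\nabla u\|_2^2$ and
$\|u-\bar u\|_2^2\le Cn^2\|\nabla u\|_2^2$. It follows that
\[
\int_Tu^2\le Cn^{16}\int_T\big(|\nabla u|^2+\Phi_1^2u^2\big).
\]
Now $V_{12}\ge\frac34\Phi_1^2-1/L$, and $cn^{-16}-1/L\ge L^{-1/3}$ for large $L$.
So (\ref{gap}) holds with the constant $\mu=L^{-1/3}$.

\subsection{Uniqueness and the correlation length}

In the whole range of part (i), the criterion now applies with a constant
$m=m_0/2$, and $\ell^{-2}$ is of order $\max(\tau-\tau_*,\tau_1)$. By the
Borel--Cantelli lemma and (\ref{apriori}), the following holds almost surely for
all large $k$. Every cube $Q(j,L_k)$ with $|j|\le3L_k^3$ is $m$-good, all ground
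states are admissible in it, and (\ref{coer0}) is valid.

Two ground states therefore satisfy
$|\Phi_1-\Phi_2|_j\le C2^{\sqrt{L_k}}e^{-mL_k}\to0$. This proves uniqueness. The
ground state is then a translation covariant function of $h$.

For $D=3$ and $|\tau|\le c\tau_1$, (\ref{apriori}) gives
$\E\int_{B_0}\Phi^4\le C$. The average of (\ref{test}) and the Cauchy--Schwarz
inequality give $\E\int_{B_0}\Phi^2\ge c$. This proves (iii).

\topic{Upper bound on $R_c$}

Take both $\Phi_1$ and $\Phi_2$ equal to the ground state. Let $\cG_k$ be the
Dirichlet Green function of $Q(L_k/2)$. By (\ref{coer0}), $\cG_k\le L_k^C$ for
large $k$. The function $(\cG_{k+1}-\cG_k)(0,\cdot)$ solves (\ref{lin}) in
$Q(L_k/2)$. At a point $|x|\le L_k/4$, a good cube of size $L_{k-1}$ bounds it by
$L_{k+1}^Ce^{-mL_{k-1}}$. Summing over $k$, we see that $\cG(0,x)$ is finite and
grows at most polynomially.

Given a distant $x$, choose $k$ with $L_k^2\le|x|\le L_k^3$. Starting from $x$,
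we can use the property of good cubes $\lfloor|x|/L_k\rfloor-2$ times without
meeting the origin. Hence $\cG(0,x)\le e^{-(m-o(1))|x|}$. In the original units,
$R_c\le\ell/m$.

\topic{Lower bound on $R_c$}

We return to $\Zd$ and put $V=\tau+3g\phi^2$. By stationarity, (\ref{V}),
(\ref{form}) and (\ref{apriori}), $\E V\le C\ell^{-2}$. The Green function is a
sum over walks, with a positive weight $(2D+V)^{-1}$ for each visit. Let
$\gamma(x,y)$ be the sum over walks from $x$ stopped on first reaching $y$,
without the last weight. Concatenation of walks gives
\[
\cG(0,ky)\ge(2D+V(ky))^{-1}\prod_{i=0}^{k-1}\gamma(iy,(i+1)y).
\]
By the ergodic theorem,
$\liminf_kk^{-1}\ln\cG(0,ky)\ge\E\ln\gamma(0,y)$.

Each weight is log-convex and decreasing in $V$, and so is $\gamma$. By Jensen's
inequality, $\E\ln\gamma(0,y)$ is at least the value of $\ln\gamma(0,y)$ for the
constant potential $C\ell^{-2}$. For $y$ far along an axis this value is at least
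$-C|y|/\ell$. Hence $R_c\ge c\ell$, and (i) is proved.

\section{The ferromagnetic phase}

\subsection{Block spins}

Let $\tau\le\tau_*-A\tau_1$. Then $r=-\omega^2$ with $\omega>0$ of order one, and
$\lambda$ is small. Define
\[
\cE_j(v)=\int_{B_j}\Big[\tfrac12|\nabla v|^2+\tfrac14(v^2-\omega^2)^2\Big].
\]
Take a cube of blocks $\Lambda$. Let $v$ minimize
$\sum_j\cE_j+\sum_{B_j\subset\Lambda}P_j$, with $v=\omega$ outside $\Lambda$. All
estimates below are uniform in $\Lambda$.

The idea of Ding and Zhuang \cite{DZ} is to reverse the field together with the
spins inside a contour. Our spins are unbounded, so we shall use only the
randomness of one sign per block. Write $\xi=\alpha_j\xi'$ on $B_j$, where $\xi'$
is a white noise and the $\alpha_j$ are independent symmetric signs. For fixed
$\xi'$, let $E(\alpha)$ be the minimal energy. Let $\alpha^\Omega$ be obtained by
reversing the signs in $\Omega\subset\Zd$.

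In this section $N_j$ denotes the maximum of the former $N_j$ over all signs.
Only $3^D$ signs matter, so (\ref{mom}) and (\ref{apriori}) remain true. The
$b_j$ now depend on $\xi'$ alone. By (\ref{form}) and (\ref{apriori}), for every
choice of the signs in $P_j$,
\begin{equation}\label{Pb}
|P_j(v')|\le Cb_j\quad\text{whenever }e_j(v')\le Ce_j(v).
\end{equation}
Using each of two minimizers as a trial state for the other problem, we get
\begin{equation}\label{diff}
|E(\alpha)-E(\alpha^{\{j\}})|\le Cb_j .
\end{equation}

Let $\sigma_j=\pm1$ be the sign of $\int_{B_j}v$. The squared $L^2(B_j)$ norms of
$|v|-\omega$ and of $v-\int_{B_j}v$ are at most $C\cE_j$. So is that of
$v-\sigma_j\omega$, by the triangle inequality. Since
$(v\mp\omega)^4\le C(v^2-\omega^2)^2+C(v\mp\omega)^2$, we have
\begin{equation}\label{well}
\int_{B_j}\big[(v-\sigma_j\omega)^2+(v-\sigma_j\omega)^4\big]\le C\cE_j(v).
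\end{equation}
This has two consequences. First, if $j,k$ are nearest neighbours and
$\sigma_j\ne\sigma_k$, the Poincar\'e inequality on $B_j\cup B_k$ gives
\begin{equation}\label{wall}
\cE_j+\cE_k\ge c .
\end{equation}
Second, for a Lipschitz $\chi$ with values in $[0,1]$,
\begin{equation}\label{flat}
\cE_j\big(\chi\sigma_j\omega+(1-\chi)v\big)\le C\cE_j(v).
\end{equation}

Suppose that $\sigma$ is constant on $Q(j,n)$, and let $T_i$ be the sum of the
$\cE_k$ over $Q(j,i)$. Replace $v$ by $\sigma_j\omega$ on $Q(j,i+1)$, and
interpolate in the next layer as in (\ref{flat}). This respects the boundary
condition, since $\sigma=+1$ outside $\Lambda$. Minimality and (\ref{Pb}) give,
for $i\le n-3$,
\[
T_i\le C(T_{i+3}-T_i)+C\sum_{|k-j|\le n}b_k .
\]
Add $CT_i$ to both sides and iterate; this is the usual hole filling argument.
With (\ref{apriori}) we get
\begin{equation}\label{hole}
\cE_j\le Ce^{-cn}+C\sum_{|k-j|\le n}b_k .
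\end{equation}

\subsection{Contours}

Consider the bonds of $\Zd$ across which $\sigma$ changes sign. Link two of them
if their distance is at most $4n$, where $n$ is a large constant. We call the
resulting clusters contours. A contour contains an even number of bonds of each
plaquette. It is therefore the set $\partial\Omega$ of boundary bonds of a finite
set $\Omega$ of blocks of $\Lambda$.

Call a finite set $\Omega$ {\it relevant} if $\partial\Omega$ is linked in the
above sense, and either $0\in\Omega$ or $\partial\Omega$ comes within distance $n$
of the origin. If no contour bounds a relevant set, then $\sigma=+1$ on $Q(n)$.

Let $\partial\Omega$ be a contour with $k$ bonds. Let $\Gamma_i$ be the set of
blocks within distance $i$ of it. Reverse $v$ and $\sigma$ in $\Omega$, and call
the results $\tilde v$ and $\tilde\sigma$. Then $\tilde\sigma$ has no change of
sign in $\Gamma_{4n}$. For the signs $\alpha^\Omega$ we use the trial state
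\[
v'=\chi\tilde\sigma\omega+(1-\chi)\tilde v,
\]
where $\chi$ is a Lipschitz cutoff equal to $1$ on $\Gamma_{2n}$ and to $0$
outside $\Gamma_{2n+1}$. It equals $\omega$ outside $\Lambda$.

Outside $\Gamma_{2n+2}$ both $\cE_j$ and $P_j$ are unchanged, by the locality and
the parity of $\Psi,W,X$. On $\Gamma_{2n-1}$ we have $\cE_j(v')=0$, which gains
at least $ck$ by (\ref{wall}). There remain at most $Cn^Dk$ blocks. For each of
them $\sigma$ is constant on $Q(j,n)$, so (\ref{flat}) and (\ref{hole}) apply.
Bounding the $P_j$ in $\Gamma_{2n+2}$ by (\ref{Pb}), we obtain
\begin{equation}\label{peierls}
E(\alpha)-E(\alpha^\Omega)\ge(c_1-Cn^De^{-cn})\,k-C_n\sum_{j\in\Gamma_{4n}}b_j,
\end{equation}
with $c_1>0$ independent of $n$.

We fix $n$ so large that the bracket exceeds $c_1/2$. We also require that
$\cE_0\le2Ce^{-cn}$, with the constants of (\ref{hole}), implies
$\int_{B_0}v\ge\omega/2$ when $\sigma_0=+1$. This is possible by (\ref{well}).
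Constants may now depend on $n$.

\subsection{Fluctuations of the energy}

We use twice an elementary count. The number of sequences of $\nu$ points in
$\Zd$ whose successive $\ell^1$ distances, starting from the origin, add up to at
most $l$ is bounded by
\begin{equation}\label{count}
2^{D\nu}\binom{l+D\nu}{D\nu}\le\big(C(1+l/\nu)\big)^{D\nu}.
\end{equation}

\topic{Blocks with a large field}

Fix $\eta>0$. We claim that, with probability tending to one as $\lambda\to0$,
\begin{equation}\label{animal}
\sum_{j\in T}b_j^{16}\le\eta^{16}|T|\quad
\text{for all finite connected }T\subset\Zd\text{ containing }0 .
\end{equation}
This is a bound on greedy lattice animals, of the kind studied in \cite{CGGK}.

Put $\beta_j=(N_j+N_j^9)^{16}$. Fix $t>0$, and let $p_i=\Prob(\beta_j>2^it)$ for
$i\ge0$. Suppose that $T$ contains $\nu\ge4^{-i}|T|$ sites with $\beta_j>2^it$.
Ordered along a tour of $T$, they form a sequence with $l\le2\cdot4^i\nu$. At
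least $3^{-D}\nu$ of the corresponding $\beta_j$ are independent. By
(\ref{count}), the probability that this happens for some $T$ and $i$ is at most
\[
\sum_{i\ge0}\sum_{\nu\ge1}\big(C4^{iD}p_i^{\,3^{-D}}\big)^\nu .
\]
This tends to zero with $\lambda$, by (\ref{mom}) with large $p$. On the
complementary event, $\sum_T\beta_j\le5t|T|$ for all $T$.

Finally, $b_j^{16}\le C\sum_z4^{-|z|}\beta_{j+z}$ by convexity, and $T+z$ can be
connected to the origin by adding $D|z|$ sites. Thus $\sum_Tb_j^{16}\le Ct|T|$,
which gives (\ref{animal}) for small $t$.

\topic{Reversing the field}

Fix $\xi'$ satisfying (\ref{animal}). We use the coarse graining of Chalker
\cite{Ch} and of Fisher, Fr\"ohlich and Spencer \cite{FFS}. Let $\Omega$ be
relevant, with $|\partial\Omega|=k$. There is a walk of length $Ck$ from the origin
which visits all of $\partial\Omega$. Let $\Omega_i$ be the union of the dyadic
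cubes of side $2^i$ of which $\Omega$ fills more than half, so that
$\Omega_0=\Omega$.

Consider two adjacent cubes, one in $\Omega_i$ and one outside. By the $L^1$
Poincar\'e inequality, their union contains at least $c2^{i(D-1)}$ bonds of
$\partial\Omega$. So $\Omega_i$ has at most $Ck2^{-i(D-1)}$ faces of side $2^i$,
and it is empty unless $4^i\le Ck$. Each face is determined by one such bond and
a direction. List these bonds along the walk and use (\ref{count}). For given
$k$, the number of possible pairs $(\Omega_i,\Omega_{i+1})$ is at most
\begin{equation}\label{entropy}
\exp\big(C(i+1)k2^{-i(D-1)}\big)\le\exp\big(Ck2^{-7i/4}\big).
\end{equation}
Here we used $D\ge3$.

The same Poincar\'e inequality shows that the symmetric difference
$\Delta_i=\Omega_i\triangle\Omega_{i+1}$ has at most $C2^ik$ sites. It is contained
in the dyadic cubes of side $2^{i+1}$ which meet the walk. These form a connected
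set of at most $C2^{iD}k$ sites. By H\"older's inequality and (\ref{animal}),
\[
\sum_{j\in\Delta_i}b_j^2\le C(2^ik)^{7/8}(\eta^{16}2^{iD}k)^{1/8}
\le C\eta^2k\,2^{3i/2}.
\]

Given the signs outside $\Delta_i$, the difference
$E(\alpha^{\Omega_i})-E(\alpha^{\Omega_{i+1}})$ is odd in the remaining signs, so
it has mean zero. McDiarmid's inequality \cite{McD} states that a function of
independent variables, which changes by at most $d_j$ with the $j$th one, deviates
from its mean by $x$ with probability at most $2\exp(-2x^2/\sum d_j^2)$. With
(\ref{diff}) it gives
\[
\Prob\Big(|E(\alpha^{\Omega_i})-E(\alpha^{\Omega_{i+1}})|>\sqrt\eta\,k\,2^{-i/8}\Big)
\le2\exp\big(-c\,\eta^{-1}k\,2^{-7i/4}\big).
\]
For small $\eta$ this exponent dominates the one in (\ref{entropy}). Moreover
$k2^{-7i/4}\ge ck^{1/8}$ when $4^i\le Ck$. The sum of these probabilities over
all pairs, all $i$ and all $k$ therefore tends to zero with $\eta$. Outside this
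exceptional event,
\begin{equation}\label{chain}
|E(\alpha)-E(\alpha^\Omega)|\le C\sqrt\eta\,|\partial\Omega|
\quad\text{for all relevant }\Omega .
\end{equation}

\subsection{The magnetization}

For a relevant set, (\ref{animal}) and H\"older's inequality bound the last term
of (\ref{peierls}) by $C\eta k$. For small $\eta$, (\ref{peierls}) then
contradicts (\ref{chain}). So no contour bounds a relevant set, and $\sigma=+1$ on
$Q(n)$. By (\ref{hole}) and the choice of $n$, $\int_{B_0}v\ge\omega/2$.

Taking first $\eta$ and then $\lambda$ small, the probability of this event is as
close to one as we wish. By (\ref{apriori}), $|\int_{B_0}v|\le C(1+b_0)$, which
has a bounded second moment. Hence $\E\int_{B_0}v\ge\omega/4$ for every $\Lambda$.

Limit points as $\Lambda$ grows are ground states, and $\E\Psi=0$. By
stationarity and Fatou's lemma,
\[
\ell\sqrt g\,M\ \ge\ \E\limsup_\Lambda\int_{B_0}(\Psi+v)\ \ge\ \omega/4 .
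\]
This is the bound $M\ge c\sqrt{(\tau_*-\tau)/g}$. Uniqueness of the ground state is
a translation invariant event, and if it had probability one $M$ would vanish.
So it has probability zero. This proves (ii) and completes the proof of the
theorem.

\section{Conclusions}

In three dimensions the correlation length and the value of $\E\phi^2$ obtained
in \cite{DM} at $\tau=0$ are correct up to constant factors. The transition lies
at the scale anticipated in \cite{Dot}. The point $\tau=0$, with an interval of
order $(gh_0^2)^{2/3}$ around it, belongs to a phase with a unique ground state
and an exponentially decaying response. The spin glass type phase suggested in
\cite{DM} is thus absent there, in agreement with the susceptibility bound of
\cite{KRSZ}.

In four and five dimensions the shift $|\tau_*|$ is much larger than the
predicted width, so the interval of \cite{DM} has to be centred at $\tau_*$. At
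$\tau=0$ the theorem gives $R_c$ of order $(\eps\ln\frac1\eps)^{-1/2}$ for $D=4$
and $\eps^{-1/2}$ for $D=5$, instead of $\eps^{-1/(6-D)}$.

Our results concern ground states and do not include thermal fluctuations. They
check the predictions of vector replica symmetry breaking without justifying the
method itself. We have not shown that the remaining interval contains a single
transition point, nor determined the order of the transition. For $D=4,5$ we have
bounded its width only from above, and for $D=5$ with the loss $\delta$.

\section{Appendix: The Gaussian estimate in five dimensions}

We prove (\ref{mom}) for $D=5$. Put $Y=-K*\wick{Z^3}$, so that $\Psi=Z+Y$ and
\[
W=\wick{Z^2}+2ZY+Y^2,\qquad
X=r\Psi+S*(\wick{Z^3}-\lambda\xi)+3\,\wick{Z^2}\,Y+3ZY^2+Y^3 .
\]
The kernels have bounded support, with $K\le C\langle x\rangle^{-3}$ and
$\cC\le C\langle x\rangle^{-1}$. In this appendix $\|\cdot\|$ is the $L^2$ norm
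over the disorder, and $f_T$ is the average over a cube $T$ of side $s$. By the
equivalence of norms, $\|FF'\|\le C\|F\|\,\|F'\|$ for Gaussian polynomials of
bounded degree.

Let $\partial$ be the derivative with respect to the noise defined, at the point
$x$, by $\partial Z(y)=\lambda^2\cC(x-y)$. Let $\diamond$ be the Wick product.
Wick's theorem \cite{Ja} gives, for a polynomial $F$,
\[
ZF=Z\diamond F+\partial F,\qquad
\wick{Z^2}\,F=\wick{Z^2}\diamond F+2Z\diamond\partial F+\partial^2F .
\]
In each Wiener chaos the kernel of a Wick product is the symmetrized tensor
product of the kernels, and symmetrization does not increase the norm. So, for
$k=1,2$,
\begin{equation}\label{wp}
\|(\wick{Z^k}\diamond F)_T\|^2
\le C\lambda^{2k}\sup_x\|F(x)\|^2\,\frac1{|T|^2}\int_T\!\int_T\cC(x-y)^k
\le C\lambda^{2k}s^{-k}\sup_x\|F(x)\|^2 .
\end{equation}

We have $\|S*(\wick{Z^3}-\lambda\xi)\|\le C\lambda$, since $\cC^3$ is integrable,
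and $\|Y\|^2=6\lambda^6\int\cC^4\le C\lambda^6$. Next,
\[
\partial Y=-3\lambda^2(K\cC)*\wick{Z^2},\qquad
\partial^2Y=-6\lambda^4(K\cC^2)*Z,\qquad\partial(Y^2)=2Y\partial Y .
\]
Since $(K\cC)*(K\cC)\le C\langle x\rangle^{-3}$ and $\int K\cC^2\le C\ln\ell$,
\[
\|\partial Y\|^2\le C\lambda^8\int_{|x|\le1}\langle x\rangle^{-5}
\le C\lambda^8\ln\ell,\qquad
\|(\partial^2Y)_T\|\le C\lambda^5s^{-1/2}\ln\ell .
\]
Together with (\ref{wp}) for $F=1,\,Y,\,Y^2,\,\partial Y$, these bounds cover all
the terms. They give
\[
\|\Psi_T\|\le C\lambda s^{-1/2},\qquad
\|W_T\|+\|X_T\|\le C\lambda s^{-1}\ln\ell .
\]
A block contains at most $2\ell^5$ dyadic cubes, and
$s^{2\kappa-1}\le\ell^{\delta/16}$. For large $p$ we conclude, using
(\ref{stand}), that
\[
(\E N_j^p)^{1/p}\le C_p\lambda\,\ell^{\delta/16+5/p}\ln\ell
\le C_p\lambda\,\ell^{\delta/8}\le C_p\lambda^{1/2}.
\]

\end{document}
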